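\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\title{Conjugation quotients of patchworked surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, under two reality conditions, Viro's patchworking of real algebraic surfaces induces a connected sum of their quotients by complex conjugation, up to some copies of $S^2\times S^2$ and of complex projective planes. We deduce that the quotient is diffeomorphic to a connected sum of these standard manifolds for every surface patchworked from a triangulation that uses all lattice points, and for both double planes branched along any primitively patchworked curve. This settles Finashin's decomposability conjecture for these surfaces, in every degree.
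\end{abstract}

\maketitle

\section{Introduction}

Simply connected complex surfaces are a basic source of complicated smooth 4-manifolds. If such a surface is defined over the real numbers, one may divide it by complex conjugation, and in many examples all the complication disappears. The model is the theorem of Kuiper and Massey \cite{Ku, Mas}, which identifies the quotient of $\CP^2$ with $S^4$.

A \emph{real surface} is a nonsingular complex projective surface $X$ with an antiholomorphic involution $c$. We denote the fixed set by $X_\R$. The quotient $X/c$ is a closed oriented smooth 4-manifold, and it is simply connected if $X$ is simply connected and $X_\R\neq\emptyset$. A 4-manifold is \emph{completely decomposable} if it is diffeomorphic to a connected sum of copies of $S^4$, $S^2\times S^2$, $\CP^2$, and $\CPb$. Such a manifold is determined by its intersection form.

Following work of Donaldson \cite{Do} and Akbulut \cite{Ak}, Finashin conjectured that $X/c$ is completely decomposable whenever it is simply connected \cite{Fi1}. In this generality the statement fails: starting from singular plane curves, Finashin and Shustin constructed spin quotients with non-zero signature \cite{FiSh}. The problem that remains concerns the two classical families.

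\begin{quest}\label{main:quest}
Let $X$ be a nonsingular real surface in $\CP^3$, or a double plane branched along a nonsingular real curve. Suppose $X_\R\ne\emptyset$. Is $X/c$ completely decomposable?
\end{quest}

Complete decomposability is known for $K3$ surfaces \cite{Do}, for rational and Enriques surfaces with simply connected quotient \cite{Fi3}, and for complete intersections built by the method of small perturbations \cite{Fi2}. It is also known for various double planes, notably those branched along a perturbation of a generic union of real lines \cite{Ak, Fi1}. For double planes it would follow from Rokhlin's conjecture on the unknottedness of Arnold surfaces. A proof of that conjecture was announced in the preprint \cite{Ni}; we know of no published version, and we have neither checked it nor used it.

The most productive construction of real surfaces is Viro's patchworking \cite{Vi}, and we study its effect on the quotient. Let $\Delta\subset\R^3$ be a 3-dimensional lattice polytope. Let $\tau$ be a subdivision of $\Delta$ into lattice polytopes, whose 3-cells are the maximal domains of linearity of a convex function $\nu\colon\Delta\to\R$. A cell is \emph{interior} if it is not contained in $\partial\Delta$. Choose real numbers $a_m$ for $m\in\Delta\cap\Z^3$, and for every cell $\sigma$ set
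$$f_\sigma(z)=\sum_{m\in\sigma\cap\Z^3}a_mz^m.$$
These data form a \emph{patchwork} if, for every cell $\sigma$, the functions $f_\sigma$ and $df_\sigma$ have no common zero in $(\C^*)^3$. The \emph{surface} $X$ of the patchwork is defined by
$$f_t(z)=\sum_{m\in\Delta\cap\Z^3}a_mt^{\nu(m)}z^m=0,\qquad 0<t\ll1,$$
in a nonsingular projective toric threefold $P$ whose fan refines the normal fan of $\Delta$. For instance, $d$ times the standard simplex yields surfaces of degree $d$ in $\CP^3$.

Every 3-cell $\sigma$ has its own real surface $X_\sigma$. It is defined by $f_\sigma=0$ in a nonsingular projective toric threefold whose fan refines the normal fan of $\sigma$ without dividing any unimodular cone. We say that $\sigma$ is \emph{smooth along} an edge $e$ if its normal cone at $e$ is unimodular. If $m_e$ is a primitive vector parallel to $e$, then $f_e$ is a monomial times a polynomial in $z^{m_e}$. The non-zero roots of this polynomial are simple, and we call them the \emph{roots of $e$}.

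\begin{defn}\label{admissible:defn}
A patchwork is \emph{admissible} if the following hold.
\begin{enumerate}
\item For every interior 2-cell $F$, the polynomial $f_F$ has a zero in $(\R^*)^3$.
\item If an edge $e$ has a non-real root, every 3-cell containing $e$ is smooth along $e$.
\end{enumerate}
\end{defn}

Our main result is the following.

\begin{teo}\label{main:teo}
Let $X$ be the surface of an admissible patchwork. Suppose that $X_\sigma/c$ is simply connected for every 3-cell $\sigma$. Then there is a diffeomorphism
$$X/c\ \cong\ \big(\#_\sigma\, X_\sigma/c\big)\,\#\,Z$$
where $Z$ is completely decomposable. If all the roots of all the edges are real, $Z$ is a (possibly empty) connected sum of $S^2$-bundles over $S^2$.
\end{teo}

A lattice polytope has \emph{width one} if it lies between two consecutive parallel lattice planes.

\begin{cor}\label{width:cor}
If a patchwork is admissible and all its 3-cells have width one, then $X/c$ is completely decomposable.
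\end{cor}

When $\tau$ is a triangulation and $a_m\neq0$ precisely at its vertices, we always get a patchwork, and $X$ is called a \emph{T-surface} \cite{It2}. The triangulation is \emph{full} if every lattice point of $\Delta$ is a vertex, and \emph{primitive} if every simplex is unimodular. Primitive triangulations are full. The next theorem places no restriction on the signs of the coefficients.

\begin{teo}\label{T:teo}
The quotient $X/c$ of a T-surface with full triangulation is completely decomposable. If the triangulation is primitive and $\Delta$ has $n$ interior lattice points, then
$$X/c\cong\#_n(S^2\times S^2)\qquad{\rm or}\qquad X/c\cong\#_n(\CP^2\#\CPb).$$
\end{teo}

Thus the primitive T-surfaces of degree $d$ in $\CP^3$ have at most two different quotients, with $n=\binom{d-1}3$, although their real parts are very diverse. The signatures satisfy ${\rm sign}(X)=2\,{\rm sign}(X/c)+\chi(X_\R)$. So the theorem also explains the known equality $\chi(X_\R)={\rm sign}(X)$ for primitive T-surfaces, due to Itenberg and Bertrand \cite{It2, Be}.

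Plane \emph{T-curves} are defined in the same way from triangulated polygons.

\begin{teo}\label{double:teo}
Let $g=0$ be a plane T-curve of even degree with primitive triangulation. The quotients of both real double planes $z^2=\pm g$ are completely decomposable.
\end{teo}

These curves include Itenberg's counterexamples to the Ragsdale conjecture \cite{It1}. They also include curves with the maximal number of ovals in every even degree, whereas a perturbation of $d\geqslant3$ generic lines has at most $d(d-1)/3$ components \cite{Fi1}.

The method comes from Martelli's study of 4-manifolds with shadow-complexity zero \cite{Ma}. He cuts such a manifold into blocks lying over the strata of a 2-dimensional polyhedron. Compressing discs for the tori in this decomposition allow him to split the manifold, and what resists is treated as a linear plumbing, following Neumann and Weintraub \cite{NeWe}. The outcome is a connected sum of projective planes and of the boundary of a 5-dimensional thickening of a 2-polyhedron. We follow the same plan over the tropical surface dual to $\tau$. Real points supply the compressing discs, and non-real roots supply the plumbings. Our polyhedron has vertices, so Martelli's classification does not apply to it. We use instead that it is essentially a spine of a punctured 3-ball.

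Two more ideas are borrowed. The decomposition of a complex hypersurface over its tropical limit is due to Viro and Mikhalkin \cite{Vi, Mi}, and we obtain it with cut-off functions as in \cite{Mi, Ab}. The observation that a sum along a single curve with real points becomes standard in the quotient goes back to Finashin \cite{Fi2}.

We do not answer Question \ref{main:quest} for arbitrary surfaces. Real surfaces need not come from a patchwork with simple pieces, and triangulations that omit lattice points may violate Definition \ref{admissible:defn}. The following cases seem the next to consider.

\begin{quest}
Is $X/c$ completely decomposable for every T-surface in $\CP^3$ with $X_\R\neq\emptyset$? In the primitive case, which sign distributions give a spin quotient?
\end{quest}

\subsection*{Structure of the paper}
In Section \ref{rational:section} we deduce the other results from Theorem \ref{main:teo}, and outline its proof. Section \ref{blocks:section} contains the 4-dimensional topology that we need. Sections \ref{cut:section} and \ref{pieces:section} decompose a patchworked surface into pieces, smoothly and equivariantly. The proof is completed in Section \ref{proof:section}.

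Our decompositions are smooth, with corners. To pass to the quotient we triangulate them equivariantly, and use that PL-homeomorphic smooth 4-manifolds are diffeomorphic.

\section{Rational pieces}\label{rational:section}

In this section we assume Theorem \ref{main:teo} and prove its consequences. The surfaces $X_\sigma$ will all be rational, so the following applies to them.

\begin{teo}[Finashin \cite{Fi3}]\label{rational:teo}
Let $V$ be a real surface that is rational over $\C$ and has $V_\R\ne\emptyset$. Then $V/c$ is $S^4$ or a connected sum of copies of $\CPb$.
\end{teo}

Monomial changes of coordinates commute with $c$, and we use them freely.

\subsection{T-surfaces}

\begin{proof}[Proof of Corollary \ref{width:cor}]
If $\sigma$ has width one, in suitable coordinates $f_\sigma$ is a monomial times $A(x,y)+zB(x,y)$, with $A,B\ne0$. The surface $X_\sigma$ belongs to a big linear system without base points, so it is connected. Being nonsingular, it is irreducible. It contains the graph of $-A/B$, hence is rational and has real points. Apply Theorems \ref{rational:teo} and \ref{main:teo}.
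\end{proof}

\begin{proof}[Proof of Theorem \ref{T:teo}]
Every edge of a full triangulation is primitive, so it has a single root, which is real. Every triangle $F$ is unimodular in its plane, so $f_F$ is a monomial times $a+a'x+a''y$ in suitable coordinates, and has real zeros. The patchwork is therefore admissible. By a theorem of White \cite{Wh}, a lattice tetrahedron containing no lattice points besides its vertices has width one. Hence Corollary \ref{width:cor} applies.

If the triangulation is primitive, each $X_\sigma$ is a real plane in $\CP^3$, and $X_\sigma/c\cong S^4$. By Theorem \ref{main:teo}, the quotient is a connected sum of $S^2$-bundles over $S^2$. Their number is $b_2^+(X/c)$. This equals the geometric genus of $X$ \cite{Fi1}, which is the number $n$ of interior lattice points \cite{Kh}. If some bundle is twisted, the sum is $\#_n(\CP^2\#\CPb)$.
\end{proof}

\subsection{Double planes}

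\begin{proof}[Proof of Theorem \ref{double:teo}]
Write $g=\sum b_mt^{\nu(m)}x^m$ with $x\in(\C^*)^2$. The exponents are the lattice points of the triangle with vertices $(0,0)$, $(2k,0)$, $(0,2k)$. Since $-g$ has the same form as $g$, it suffices to consider $z^2=g$.

Let $\Delta$ be the pyramid over this triangle with apex $(0,0,2)$, and let $\tau$ be the cone over the given triangulation. Extend $\nu$ linearly on each tetrahedron, with value zero at the apex. Then $z^2-g$ defines a T-surface. The toric variety of $\Delta$ is the weighted projective space $\mathbb P(1,1,1,k)$. It is nonsingular away from the point corresponding to the apex, and the surface avoids that point. So this T-surface is the double plane.

We check admissibility. An interior 2-cell is the cone over a primitive edge $[m,m']$, and its polynomial is $z^2-b_mx^m-b_{m'}x^{m'}$. One of the endpoints, say $m$, is not in $2\Z^2$. Choose the signs of the coordinates of $x$ so that $b_mx^m>0$, and their moduli so that this term dominates the other. We get a real zero.

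An edge with a non-real root is not primitive, so it joins the apex to some $m\in2\Z^2$. Its primitive direction is $(m/2,-1)$, and the quotient of $\Z^3$ by this vector is identified with $\Z^2\times\{0\}$. In this quotient, the cone over a triangle $[m,m',m'']$ has a corner spanned by the basis $m'-m$, $m''-m$. So it is smooth along the edge.

Finally, in the coordinates $\xi=x^{m'-m}$ and $\eta=x^{m''-m}$, the surface of the cone over any triangle $[m,m',m'']$ has an equation of the form
$$z^2=\xi^i\eta^j(b_m+b_{m'}\xi+b_{m''}\eta).$$
It is birational to a double plane branched along two or four lines in general position, hence is rational. It has real points, by the argument used for 2-cells. Apply Theorems \ref{rational:teo} and \ref{main:teo}.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{main:teo}}
The surface $X$ is obtained from the surfaces $X_\sigma$ by removing neighborhoods of some curves and gluing the resulting boundaries, which are circle bundles. The curves correspond to the interior 2-cells, and their intersections to the roots of the edges.

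We first deal with the intersections. Each root $p$ determines a closed 4-manifold $M_p$ with a torus action, which we attach to the surrounding surfaces $X_\sigma$. In the quotient this operation is a connected sum along a graph.

Next we deal with the curves. Conjugation folds the circle fiber over a real point onto an arc, so the nearby fibers bound discs in the quotient. These play the role of the vertical compressing discs of \cite{Ma}. Thanks to them, the gluing along a curve becomes a sequence of surgeries along circles.

Connected sums and surgeries are the 1- and 2-handles of a 5-manifold. It remains to show that the corresponding 2-dimensional polyhedron is trivial in the sense of Andrews and Curtis, and this follows from the topology of $\Delta$.

\section{Blocks}\label{blocks:section}
We describe the two kinds of blocks that appear in the proof, and recall the facts we need on 5-dimensional thickenings.

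\subsection{Toric blocks}
Let $B$ be a polygon, some of whose sides are \emph{marked} with a circle subgroup of the torus $T^2$. Whenever two marked sides meet, we require that $T^2$ be the direct product of their circles, and we call the common point a \emph{corner}. The \emph{toric block} $E(B)$ is the 4-manifold obtained from $B\times T^2$ by collapsing, over each marked side, the orbits of its circle. It carries the involution $c(b,\theta)=(b,-\theta)$.

\begin{prop}\label{toric:prop}
The following hold.
\begin{enumerate}
\item If the marked sides form an arc, $E(B)/c$ is a 4-ball.
\item If all sides are marked and there is a corner, then $E(B)/c\cong S^4$, and $E(B)$ is completely decomposable.
\end{enumerate}
\end{prop}
\begin{proof}
An arc in $B$ from a marked side to an unmarked one lifts to a solid torus $S^1\times D^2$. The involution conjugates both factors, and the quotient is a 3-ball. If there is no corner, $E(B)$ is the product of this solid torus with an interval, and (1) holds.

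Otherwise, cut $B$ along such arcs into polygons with one corner each. Each of them lifts to $D^2\times D^2$, where $c$ is a half-turn about a 2-plane, and the quotient is a 4-ball. So $E(B)/c$ is a boundary connected sum of 4-balls. This proves (1).

For (2), cut off a corner. By (1), the quotient is a union of two 4-balls along their boundary, hence is $S^4$. The last assertion is the theorem of Orlik and Raymond on torus actions \cite{OrRa}. It also follows from \cite{NeWe} or \cite{Ma}, since the complement of the corner piece is a linear plumbing of spheres.
\end{proof}

\subsection{Real curves}
Let $C$ be a compact connected orientable surface with $\partial C\neq\emptyset$, and let $c$ be an orientation-reversing involution of $C$. Extend $c$ to $D=C\times D^2$ by conjugating the disc. Set $U=\partial C\times D^2$.

\begin{prop}\label{curve:prop}
If $c$ has a fixed point on $C$, then $D/c$ is obtained from a collar of $U/c$ by attaching 1-handles only.
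\end{prop}
\begin{proof}
The quotient $\widehat C=C/c$ is a connected surface. Its boundary is the union of $\partial_0=\partial C/c$ and of the fixed set $\partial_1$, and both are non-empty. Therefore $\widehat C$ is obtained from a collar of $\partial_0$ by attaching bands only. It suffices to show that $D/c$ is a disc bundle over $\widehat C$, with $U/c$ lying over $\partial_0$.

Choose an invariant neighborhood $\partial_1\times[-1,1]$ of the fixed set, on which $c(x,y)=(x,-y)$. Outside it the involution is free, and $D/c$ is a disc bundle there. The rest of $D/c$ is
$$\partial_1\times\big([-1,1]\times D^2\big)/c.$$
The second factor is the quotient of a 3-ball by a half-turn. It is thus a 3-ball, and is attached along the disc $\{1\}\times D^2$ in its boundary. A 3-ball is a collar on any such disc. So this part extends the disc bundle over a collar of $\partial_1$.
\end{proof}

\subsection{Five-dimensional thickenings}
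Two compact 2-dimensional polyhedra are \emph{3-deformation equivalent} if they are related by collapses and expansions of dimension at most three. Changing the attaching map of a 2-cell by a homotopy in the rest of the complex preserves the equivalence class \cite{HoMe}. Let $\mathcal S(K)$ be the set of boundaries of compact orientable 5-manifolds that collapse onto $K$.

\begin{teo}[Andrews--Curtis \cite{AnCu}; see \cite{HoMe} and {\cite[Section 2]{Ma}}]\label{AC:teo}
The set $\mathcal S(K)$ depends only on the 3-deformation class of $K$.
\end{teo}

Let $\Gamma$ be a finite connected graph, with a closed connected oriented 4-manifold $N_v$ at every vertex $v$. The \emph{connected sum along $\Gamma$} is formed by making one connected sum for each edge, between the manifolds at its ends. It has a natural map to $\Gamma$.

\begin{prop}\label{sum:prop}
Suppose that every $N_v$ is simply connected. Let $Y$ be obtained from the connected sum along $\Gamma$ by surgery along disjoint framed circles. Let $K$ be obtained from $\Gamma$ by attaching a 2-cell along the image of each circle. If $K$ is 3-deformation equivalent to a wedge of $h\geqslant0$ spheres, then $Y$ is the connected sum of the manifolds $N_v$ and of $h$ sphere bundles over $S^2$.
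\end{prop}
\begin{proof}
The sum along $\Gamma$ is $N\#\partial W_1$, where $N=\#_vN_v$ and $W_1$ is the orientable 5-dimensional thickening of $\Gamma$. Since $N$ is simply connected, the circles are homotopic into the punctured summand $\partial W_1$. Homotopic links in a 4-manifold are isotopic, so we may assume that they lie there. Hence $Y\cong N\#\partial W$, where $W$ is obtained by attaching 2-handles to $W_1$ along the circles.

By Theorem \ref{AC:teo}, the manifold $\partial W$ bounds a thickening of a wedge of $h$ spheres. Such a thickening is a 5-ball with $h$ two-handles attached along an unlink. Its boundary is a connected sum of $h$ sphere bundles over $S^2$.
\end{proof}

\section{Cutting off monomials}\label{cut:section}
Patchworking theorems are often stated up to homeomorphism, which is not enough in dimension four. We construct here a smooth equivariant model of $X$ whose equation involves only one cell at a time.

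\subsection{The isotopy}
Write $z=\exp(u+i\theta)$, with $u\in\R^3$ and $\theta\in(\R/2\pi\Z)^3$. Conjugation is the map $(u,\theta)\mapsto(u,-\theta)$. Set $R=-\log t$. For each $u$ the function
$$w(m)=\langle m,u\rangle-R\,\nu(m)$$
is concave on $\Delta$ and affine on every cell. We have $|t^{\nu(m)}z^m|=e^{w(m)}$.

Fix a smooth function $\rho\colon\R\to[0,1]$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. For $L\geqslant1$ and $s\in[0,1]$ define
$$\rho_m(u)=\prod_{n\in\Delta\cap\Z^3}\rho\big(L+w(m)-w(n)\big),\qquad
f^s=\sum_m a_m\,(1-s+s\rho_m)\,t^{\nu(m)}z^m.$$
Thus $\rho_m=1$ where $w(m)\geqslant\max w-L$, and $\rho_m=0$ where $w(m)\leqslant\max w-L-1$. The gradient of $\rho_m$ is bounded independently of $L$ and $R$.

The monomials $z^m$ are sections of a line bundle on $P$, without common zeros. Each $\rho_m$ extends smoothly to $P$. Indeed, it vanishes near the zeros of the section $z^m$, and elsewhere its factors are smooth. So $f^s$ is a smooth section, compatible with conjugation.

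\begin{prop}\label{isotopy:prop}
If $L$ and $R$ are large enough, then for every $s$ the restriction of $f^s$ to every torus orbit of $P$ is transverse to zero. The zero sets of the sections $f^s$ are therefore equivariantly diffeomorphic.
\end{prop}
\begin{proof}
The restriction of $f^s$ to an orbit is given by the same formula, with $\Delta$ replaced by one of its faces. The following argument applies to each face, so we consider only the open orbit.

Suppose that transversality fails along a sequence of points and of values of $s$, with $L,R\to\infty$. At these points the numbers
$$\mu_m=t^{\nu(m)}z^me^{-\max w}$$
have modulus at most $1$, with equality for some $m$. Pass to a subsequence along which they all converge. Let $I\ne\emptyset$ be the set of those $m$ for which the limit is non-zero. Let $b$ be the barycenter of $I$, and let $\sigma$ be the cell containing $b$ in its relative interior.

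We claim that $I=\sigma\cap\Z^3$. We have
$$0\ \geqslant\ w(b)-\max w\ =\ \frac1{|I|}\sum_{m\in I}\big(w(m)-\max w\big)+R\Big(\frac1{|I|}\sum_{m\in I}\nu(m)-\nu(b)\Big).$$
The first term on the right is bounded. The last bracket is a non-negative constant, so it must vanish. Hence a supporting affine function of $\nu$ at $b$ agrees with $\nu$ on $I$. This implies that $I$ lies in a cell, and therefore in $\sigma$. On $\sigma$ the function $w-\max w$ is affine and non-positive. It stays bounded at the interior point $b$, hence on all of $\sigma$. This proves the claim.

Since $\nu$ is affine on $\sigma$, the vector $(\mu_m)_{m\in I}$ lies in the image of the homomorphism
$$\C^*\times(\C^*)^3\to(\C^*)^I,\qquad(\lambda,\zeta)\mapsto(\lambda\zeta^m)_{m\in I}.$$
This image is closed, so the limit vector has the form $(\lambda\zeta^m)$ as well.

For $m\in I$, eventually $\rho_m=1$ near our points. For $m\notin I$, the corresponding term of $e^{-\max w}f^s$ tends to zero, together with its first derivatives in $(u,\theta)$. Here $e^{-\max w}$ is treated as a constant. The value and the differential of $e^{-\max w}f^s$ therefore converge to those of $\lambda f_\sigma$ at $\zeta$. So $f_\sigma(\zeta)=0$, and $df_\sigma$ is not surjective at $\zeta$. A non-surjective complex linear form is zero, and this contradicts the definition of a patchwork.

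The zero sets thus form a compact manifold that submerses onto $[0,1]$. We trivialize it by the flow of an invariant vector field.
\end{proof}

From now on $X$ denotes the zero set of $f^1$.

\subsection{Local models}
For a cell $\sigma$, let $G_\sigma\subset(\C^*)^3$ be the zero set of
$$g_\sigma=\sum_{m\in\sigma\cap\Z^3}a_mz^m\prod_{n\in\sigma\cap\Z^3}\rho\big(L+\langle m-n,u\rangle\big).$$
It is invariant under translations of $u$ and $\theta$ in the directions orthogonal to $\sigma$. Proposition \ref{isotopy:prop} holds in every dimension, and applies to each cell with its trivial subdivision. We fix $L$ large enough for all of them. This gives the following descriptions.
\begin{itemize}
\item If $\sigma$ is a 3-cell, we may identify $X_\sigma$ with the closure of $G_\sigma$.
\item If $F$ is a 2-cell, $G_F$ is the product of $\C^*$ and a surface. The closure of this surface is equivariantly diffeomorphic to the nonsingular connected projective curve defined by $f_F$.
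\item If $e$ is an edge, $G_e$ is the disjoint union of the sets $\{z^{m_e}=p\}$, where $p$ is a root of $e$. Indeed, for large $L$ these are zeros of $g_e$, and the isotopy shows that there are no others.
\item If $v$ is a vertex, $G_v$ is empty.
\end{itemize}

The \emph{dual} $\sigma^*\subset\R^3$ of a cell $\sigma$ is the set of all $u$ such that $\langle m,u\rangle-\nu(m)$ attains its maximum over $\Delta$ at every point $m$ of $\sigma$. It is a polyhedron orthogonal to $\sigma$, of complementary dimension. Its faces are the duals of the cells containing $\sigma$. Its recession cone is the normal cone of the smallest face of $\Delta$ containing $\sigma$. In particular, it is bounded precisely when $\sigma$ is interior. Set
$$O_\sigma=\big\{u\ \big|\ w(m)<\max w-L-1\ \text{ for every lattice point } m\in\Delta\setminus\sigma\big\}.$$

\begin{lemma}\label{local:lemma}
Over $O_\sigma$, the manifold $X$ coincides with $G_\sigma$, translated in the variable $u$ by any point of $R\sigma^*$.
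\end{lemma}
\begin{proof}
Over $O_\sigma$ we have $\rho_m=0$ for $m\notin\sigma$, and the maximum of $w$ is attained in $\sigma$. Take $m\in\sigma$ and $n\notin\sigma$. The factor of $\rho_m$ indexed by $n$ equals $1$, unless $w(m)<w(n)-L$. In that case $w(m)<\max w-L-1$, so a factor indexed by a point of $\sigma$ already vanishes. Hence the factors with $n\notin\sigma$ may be omitted.

If $x\in R\sigma^*$, then $w(m)-\langle m,u-x\rangle$ is constant on $\sigma$. So $f^1$ is a constant multiple of $g_\sigma(u-x,\theta)$.
\end{proof}

\section{Decomposition into pieces}\label{pieces:section}
We cut $\R^3$ into balls, tubes, and slabs around the duals of the cells, and describe the part of $X$ that lies over each of them.

\subsection{Balls, tubes, and slabs}

\begin{lemma}\label{distance:lemma}
There is a constant $\kappa$, depending only on $\nu$, such that the following holds for every $r\geqslant0$ and all sufficiently large $R$. If a point is at distance at most $r$ from $R\sigma^*$, and at least $\kappa(r+L)$ from its relative boundary, then it lies in $O_\sigma$.
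\end{lemma}
\begin{proof}
Take a vertex $m_0$ of $\sigma$ and a lattice point $m\notin\sigma$. The difference $w(m_0)-w(m)$ is an affine function of $u$, with gradient $m_0-m$. It is positive on the relative interior of $R\sigma^*$.

If it is constant there, it is a fixed positive multiple of $R$. If not, its value on $R\sigma^*$ is at least a fixed positive multiple of the distance from the relative boundary. Moving by a distance $r$ changes it by at most a fixed multiple of $r$. So it exceeds $L+1$ at the given point, if $\kappa$ and $R$ are large.
\end{proof}

Set $r_0=0$ and $r_{k+1}=\kappa(r_k+L)$. For a cell $\sigma$ of dimension $k$, let $Q_\sigma$ be the set of points that are
\begin{itemize}
\item at distance at most $r_k$ from $R\sigma^*$, and
\item at distance at least $r_j$ from $R\sigma'^*$, for every cell $\sigma'$ of dimension $j>k$.
\end{itemize}
These sets cover $\R^3$, and $Q_\sigma\subset O_\sigma$ by Lemma \ref{distance:lemma}. We enlarge $\kappa$, and then $R$, so that $Q_\sigma$ meets $Q_{\sigma'}$ only when one cell is a face of the other. This is possible because the $r$-neighborhoods of two dual polyhedra either meet only within a fixed multiple of $r$ from their intersection, or are disjoint for large $R$.

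For a 3-cell, $Q_\sigma$ is a round ball. For a 2-cell, $Q_F$ is a round tube, which joins two balls if $F$ is interior and runs from a ball to infinity otherwise. For an edge, $Q_e$ is a slab.

\subsection{The pieces}
We give names to the manifolds that will occur.
\begin{itemize}
\item For a 3-cell $\sigma$, let $V_\sigma$ be the part of $G_\sigma$ over the ball of radius $r_3$ about the origin.
\item For a 2-cell $F$, let $S_F$ be the part of $G_F$ over the disc of radius $r_2$ about the origin, in the plane parallel to $F$.
\item For a root $p$ of an edge $e$, let $T_p$ be the 2-torus $\{\theta\ |\ e^{i\langle m_e,\theta\rangle}=p/|p|\}$.
\end{itemize}
Roots of different edges are regarded as different.

The circle of translations of $\theta$ orthogonal to $F$ acts freely on $S_F$, with quotient a compact surface $C_F$. A splitting of the lattice gives $S_F=C_F\times S^1$, with $c$ conjugating the second factor. Outside the disc of radius $r_2$, the set $G_F$ coincides with parts of the sets $G_e$, for the edges $e$ of $F$. Therefore $C_F$ is the projective curve of $f_F$ with one open disc removed for each root of each edge of $F$. It is connected, and $c$ has a fixed point on it if $f_F$ has a real zero.

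The boundary $\partial S_F$ is the union of the corresponding tori $T_p$. Let $D_F=C_F\times D^2$ be the mapping cylinder of $S_F\to C_F$. We have
$$\partial D_F=S_F\cup U_F,\qquad U_F=\partial C_F\times D^2=\bigsqcup_pU_{F,p},$$
where $U_{F,p}$ is a solid torus bounded by $T_p$.

\begin{prop}\label{pieces:prop}
The manifold $X$ decomposes equivariantly into the following pieces:
\begin{enumerate}
\item one copy of $V_\sigma$ for each 3-cell $\sigma$;
\item one copy of $S_F\times[0,1]$ for each interior 2-cell $F$, and one copy of $D_F$ for each other 2-cell;
\item one toric block $E_p$, with torus $T_p$, for each root $p$ of each edge $e$. It has no marked sides if $e$ is interior, and otherwise its marked sides form an arc.
\end{enumerate}
The boundary of $V_\sigma$ consists of one $S_F$ for each 2-cell $F\subset\sigma$, and one $T_p\times[0,1]$ for each root $p$ of each edge of $\sigma$. The pieces in (2) are attached along the copies of $S_F$. The boundary of $E_p$ consists of
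\begin{itemize}
\item the part $T_p\times[0,1]$ of $\partial V_\sigma$, for each 3-cell $\sigma\supset e$;
\item the part $T_p\times[0,1]$ of $\partial S_F\times[0,1]$, for each interior 2-cell $F\supset e$;
\item the solid torus $U_{F,p}$, for each other 2-cell $F\supset e$.
\end{itemize}
All these identifications preserve $\theta$.
\end{prop}
\begin{proof}
We apply Lemma \ref{local:lemma} to each $Q_\sigma$, and take closures in $P$. Nothing lies over $Q_v$ when $v$ is a vertex.

Over a slab $Q_e$ we find one product $\Omega_p\times T_p$ for each root $p$. Here $\Omega_p$ is the intersection of $Q_e$ with a plane parallel to $Re^*$. The distance between this plane and the plane of $Re^*$ depends only on $p$, so we may assume that it is smaller than $r_1$. The plane crosses the adjacent tubes and balls transversely, and $\Omega_p$ is bounded by straight sides on the tubes and circular arcs on the balls.

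If $e$ is interior, $\Omega_p$ is a disc. Otherwise it runs to infinity along the recession cone of $e^*$, which is a union of cones of the fan of $P$. The closure of $\Omega_p\times T_p$ is then a portion of a nonsingular toric surface. It is a toric block with one marked side for each ray of the fan in that cone, and these sides form an arc.

Over a tube $Q_F$, the manifold $X$ is invariant under translations along the axis. Every line parallel to the axis that meets the tube does so in a segment if $F$ is interior, and in a half-line otherwise. We get $S_F\times[0,1]$ or $S_F\times[0,\infty)$. In the second case the direction of the axis is a ray of the fan. Taking the closure then adds one point for each circle fiber of $S_F$, and produces $D_F$.

Over a ball $Q_\sigma$ we find a translate of $V_\sigma$. Its boundary sphere is transverse to $X$, since it is transverse to the lines and planes just described. The tubes and slabs cut $\partial V_\sigma$ into the stated parts. All our identifications were made by moving $u$ only.
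\end{proof}

The proposition also applies to a 3-cell $\sigma$ with its trivial subdivision, using the same radii. It gives
\begin{equation}\label{piece:eqn}
X_\sigma=V_\sigma\cup\bigcup_{F\subset\sigma}D_F\cup\bigcup_pE_{\sigma,p},
\end{equation}
where $p$ ranges over the roots of the edges of $\sigma$. The manifold $V_\sigma$ and the subdivision of its boundary are the same as in $X$. If $p$ is a root of $e$, and $F,F'$ are the 2-cells of $\sigma$ containing $e$, then
$$\partial E_{\sigma,p}=U_{F,p}\cup(T_p\times[0,1])\cup U_{F',p}.$$
The block $E_{\sigma,p}$ has at least one corner, because the normal cone of $\sigma$ at $e$ is 2-dimensional. If $\sigma$ is smooth along $e$, it has exactly one corner and is a 4-ball.

If $p$ is real, $c$ preserves $T_p$ and acts on it as $-1$, once a fixed point is chosen as origin. So it acts on $E_p$ and $E_{\sigma,p}$ as in Proposition \ref{toric:prop}. If $p$ is not real, $c$ exchanges these blocks with those of $\bar p$.

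\section{Proof of the theorem}\label{proof:section}
We assume now that the patchwork satisfies the hypotheses of Theorem \ref{main:teo}, and compare $X$ with the surfaces $X_\sigma$.

\subsection{Closing the toric blocks}
Let $p$ be a root of an edge $e$. The 3-cells containing $e$ are arranged in a cycle if $e$ is interior, and in a path otherwise. Two consecutive cells $\sigma,\sigma'$ share an interior 2-cell $F$. Join $E_{\sigma,p}$ to $E_{\sigma',p}$ by a copy of $U_{F,p}\times[0,1]$, and call $E_p'$ the union of all these blocks and products.

By Proposition \ref{pieces:prop}, the boundaries of $E_p'$ and $E_p$ consist of the same parts, glued in the same way. We set
$$M_p=E_p\cup E_p'.$$
All gluings preserve the coordinate in $T_p$. The base of $E_p$ is a disc. The base of $E'_p$ is an annulus or a disc, attached to it along a circle or an arc respectively, and all the remaining sides are marked. So $M_p$ is a toric block with all sides marked, and it has a corner.

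Let $q$ be an orbit of conjugation on the set of roots. We define
$$N_q=\begin{cases}M_p/c&\text{if }q=\{p\},\\ (M_p\sqcup M_{\bar p})/c\cong M_p&\text{if }q=\{p,\bar p\}\text{ and }p\neq\bar p.\end{cases}$$
By Proposition \ref{toric:prop}, the manifold $N_q$ is $S^4$ in the first case and is completely decomposable in the second.

\subsection{Sums and surgeries}
Let $\Gamma$ be the graph with one vertex for each 3-cell $\sigma$ and one for each orbit $q$, in which $\sigma$ is joined to $q$ when $q$ consists of roots of an edge of $\sigma$. It is connected. We place the manifolds $X_\sigma/c$ and $N_q$ at its vertices.

For an interior 2-cell $F=\sigma\cap\sigma'$, let $\mathcal R_F$ be the set of orbits of roots of the edges of $F$. Each $q\in\mathcal R_F$ determines a path $\gamma_{F,q}$ in $\Gamma$, going from $\sigma$ to $q$ to $\sigma'$.

\begin{prop}\label{surgery:prop}
For every interior 2-cell $F$ there is a connected graph $H_F$ with vertex set $\mathcal R_F$, possibly with loops and multiple edges, such that the following holds. The manifold $X/c$ is obtained from the connected sum along $\Gamma$ by surgery along disjoint circles, one for each edge of each $H_F$. The circle of an edge joining $q$ to $q'$ maps to the loop $\gamma_{F,q}\gamma_{F,q'}^{-1}$ in $\Gamma$.
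\end{prop}
\begin{proof}
Each block $E_{\sigma,p}$ occurs once in $X_\sigma$ and once in $M_p$. Remove the interiors of both copies and identify their boundaries. Doing this for all pairs $(\sigma,p)$ gives a closed manifold $X^\sharp$ with an involution.

The image of $E_{\sigma,p}$ in the quotient is a 4-ball. For real $p$ this is Proposition \ref{toric:prop}. For non-real $p$ it follows from condition (2) of Definition \ref{admissible:defn}. These balls are disjoint within each $X_\sigma/c$ and each $N_q$. Orient $M_p$ so that $E_p$ has the orientation of $X$. Then $X^\sharp/c$ is the connected sum along $\Gamma$.

By (\ref{piece:eqn}) and the definition of $M_p$, the manifold $X^\sharp$ consists of the following parts: all the pieces $V_\sigma$ and $E_p$, one $D_F$ for each non-interior 2-cell, and one copy of
$$A_F=\big(D_F\times\{0,1\}\big)\cup\big(U_F\times[0,1]\big)$$
for each interior 2-cell $F=\sigma\cap\sigma'$. The two copies of $D_F$ come from $X_\sigma$ and $X_{\sigma'}$, and $U_{F,p}\times[0,1]$ comes from $M_p$. Note that
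$$\partial\big(D_F\times[0,1]\big)=A_F\cup\big(S_F\times[0,1]\big).$$
Replacing each $A_F$ by $S_F\times[0,1]$ gives precisely the decomposition of $X$ in Proposition \ref{pieces:prop}. Therefore $X/c$ is the upper boundary of the 5-manifold obtained from $(X^\sharp/c)\times[0,1]$ by attaching $(D_F/c)\times[0,1]$ along $A_F/c$, for every interior $F$.

By condition (1) of Definition \ref{admissible:defn}, the involution has a fixed point on $C_F$. Proposition \ref{curve:prop} shows that $D_F/c$ is a collar of $U_F/c$ plus some 1-handles. The components of $U_F/c$ are indexed by $\mathcal R_F$. Let $H_F$ have one edge for each 1-handle, joining the components that carry its feet. This graph is connected because $D_F/c$ is.

The product of the collar with $[0,1]$ is the product of $U_F/c$ with a square, attached along three sides of the square. It does not change the 5-manifold. The product of a 1-handle with $[0,1]$ is a 2-handle. If the 1-handle joins $q$ to $q'$, the attaching circle runs along its core in $X_\sigma/c$, crosses $N_{q'}$, returns along its core in $X_{\sigma'}/c$, and crosses $N_q$. Up to orientation this is the stated loop.
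\end{proof}

\subsection{The polyhedron}
Let $K$ be obtained from $\Gamma$ by attaching 2-cells along the loops of Proposition \ref{surgery:prop}.

\begin{prop}\label{wedge:prop}
The polyhedron $K$ is 3-deformation equivalent to a wedge of 2-spheres, possibly a point.
\end{prop}
\begin{proof}
Let $K_\tau$ be the 2-skeleton of the complex dual to the interior cells of $\tau$. It has a vertex for each 3-cell, an edge for each interior 2-cell, and a polygon for each interior edge. We first reduce $K$ to the wedge of $K_\tau$ and some spheres.

Take an interior 2-cell $F=\sigma\cap\sigma'$, and a spanning tree of $H_F$ rooted at some $q_0$. By an expansion, add an edge $\varepsilon_F$ from $\sigma$ to $\sigma'$, together with a triangle bounded by $\varepsilon_F\gamma_{F,q_0}^{-1}$. Now proceed outwards along the tree. If the triangle of $q$ has been constructed and $q'$ is the next vertex, slide the 2-cell $\gamma_{F,q}\gamma_{F,q'}^{-1}$ over that triangle. It becomes a triangle bounded by $\varepsilon_F\gamma_{F,q'}^{-1}$.

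At the end there is one triangle for each $q\in\mathcal R_F$. The 2-cells of the other edges of $H_F$ are attached along loops that are null-homotopic in the union of these triangles, so we turn them into spheres. We do this for every interior $F$.

The edges $\varepsilon_F$ form the 1-skeleton of $K_\tau$. Let $q$ be an orbit of roots of an edge $e$. The edges and triangles containing the vertex $q$ form the cone over the path or cycle of 3-cells around $e$. If $e$ is not interior, we collapse this cone onto its path. If $e$ is interior, the cone is a disc bounded by the cycle. Every edge has at least one root, so we may keep one such disc for each interior edge and turn the others into spheres. We have obtained the wedge of $K_\tau$ and some spheres.

In the barycentric subdivision of $\tau$, the complex $K_\tau$ is the full subcomplex spanned by the barycenters of the interior cells of positive dimension. The complementary full subcomplex is the disjoint union of $\partial\Delta$ and the interior vertices of $\tau$. Hence a regular neighborhood of $K_\tau$ is $\Delta$ minus a collar of its boundary and a small ball around each interior vertex. This punctured 3-ball collapses onto $K_\tau$, and also onto a wedge of spheres. The two collapses provide the required 3-deformation.
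\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
The manifolds at the vertices of $\Gamma$ are simply connected. Propositions \ref{surgery:prop}, \ref{wedge:prop}, and \ref{sum:prop} give
$$X/c\ \cong\ \big(\#_\sigma\,X_\sigma/c\big)\,\#\,\big(\#_q\,N_q\big)\,\#\,Z',$$
where $Z'$ is a connected sum of $S^2$-bundles over $S^2$. Each such bundle is $S^2\times S^2$ or $\CP^2\#\CPb$. Every $N_q$ is completely decomposable, and is $S^4$ when $q$ is a real root. So we may take $Z=(\#_qN_q)\#Z'$.
\end{proof}

\begin{rem}
For a primitive T-surface every edge has one root, and every $C_F/c$ is a hexagon, so $H_F$ is a tree. No extra spheres arise in Proposition \ref{wedge:prop}, and $K$ is equivalent to a wedge with one sphere for each interior lattice point. This confirms the number $n$ in Theorem \ref{T:teo} without using the geometric genus.
\end{rem}

\end{document}
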